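\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\title{A short comparison of globular CW-complexes and flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\thepart}{\Roman{part}}
\numberwithin{section}{part}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem*{mainthm}{Theorem}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pt}{\mathbb{P}^{top}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\glCW}{\mathbf{glCW}}
\newcommand{\Flow}{\mathbf{Flow}}
\newcommand{\glob}{\mathrm{Glob}}
\newcommand{\gtop}{\mathrm{Glob}^{top}}
\newcommand{\cat}{\mathit{cat}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Sing}{Sing}
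\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{abstract}
Gaucher proved that globular CW-complexes up to S-homotopy equivalence
and flows up to weak S-homotopy equivalence form equivalent
categories. A short self-contained proof is given. It starts from
Morse's parametrization of curves, which splits off the group of
reparametrizations from the space of execution paths. The rest
consists of an equicontinuity estimate, two cell-by-cell liftings and
a free simplicial resolution. No model structure on flows is used, and
the path space of a general pushout of flows is never calculated.
\end{abstract}

\maketitle

\tableofcontents

\part{Introduction}

\section{Outline of the paper}

\textit{Globular CW-complexes} \cite{diCW} and \textit{flows}
\cite{model3} are two models of concurrent processes. In the first, an
execution is a parametrized path in a topological space. In the
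second, it is an arrow of a topologically enriched category without
identities. Forgetting parametrizations gives a functor
$\cat:\glCW\to\Flow$ between the corresponding categories. Write
$\mathcal{SH}$ for the class of S-homotopy equivalences of globular
CW-complexes and $\mathcal{S}$ for the class of weak S-homotopy
equivalences of flows. Our aim is a simple proof of the main theorem
of \cite{model2}, which is Theorem~V.4.2 there.

\begin{mainthm}
The localization $\Flow[\mathcal{S}^{-1}]$ is locally small, and
$\cat$ induces an equivalence of categories
$\glCW[\mathcal{SH}^{-1}]\simeq\Flow[\mathcal{S}^{-1}]$.
\end{mainthm}

Part~\ref{paths} shows that the space of execution paths of a globular
CW-complex $X$ is the product of the space of unparametrized paths and
of a convex group. Part~\ref{flows} draws two consequences: $\cat(X)$
is built from the same cells as $X$, and $\cat$ is bijective on
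S-homotopy classes of morphisms. Part~\ref{weak} approximates an
arbitrary flow by a flow of the form $\cat(X)$ and deduces the
theorem.

\section{Warning about earlier work}

The proof in \cite{model2} constructs $\cat(X)$ by pushouts of flows
and relates it to $X$ through a category of quasi-flows. It compares
mapping spaces by means of transfinite towers in Str{\o}m's model
structure. It also uses the model structure of flows and a description
of the path space of a pushout, both taken from \cite{model3}. The
proof of that description was flawed. It is repaired by Reedy
techniques in \cite{leftproper}, together with two results of
\cite{model2} which depend on it: the existence of a continuous choice
of parametrizations (Theorem~III.5.2) and a connectivity theorem for
cell attachments (Theorem~V.3.4).

The theorem is recast in terms of multipointed $d$-spaces in
\cite{mdtop}, where $\cat$ is a quotient by reparametrization, as it
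is here. An independent proof of that version is given in
\cite{Moore1,Moore2}. It passes through two Quillen equivalences and
the category of Moore flows. Its core is the analysis of cell
attachments in \cite[Sections~5--7]{Moore2}, which includes finiteness
results akin to our Lemma~\ref{words}.

The normalization of paths in Section~\ref{normal} is not new. The
function used there is Morse's $\mu$-length \cite{Morse}, which adapts
a construction of Whitney \cite{Whitney}. Raussen normalized directed
paths in the cubical setting \cite{Raussen}. The closest work is
Gaucher's recent preprint \cite{clocks}. There, paths in a space with
a continuous metric are normalized by truncated variations. This is
applied to globular complexes, to show that forgetting the
parametrization of execution paths is a homotopy equivalence, and a
lifting property is obtained as well.

Our contribution is to derive the whole theorem from the
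normalization. Once it is available, the analysis of cell attachments
reduces to an equicontinuity estimate, and the towers of mapping
spaces reduce to a lifting over a disk. The connectivity theorem is
replaced by the fact that colimits of simplicial objects are computed
degree by degree. No result of the papers above is assumed. We do not
recover the Quillen equivalences of \cite{Moore1,Moore2}, nor do we
treat the other topics of \cite{model2}, such as T-homotopy.

\part{Execution paths of a globular CW-complex}\label{paths}

\section{Introduction}

Sections~\ref{defs} and~\ref{shom} recall globular CW-complexes and
S-homotopy. Section~\ref{normal} selects a parametrization of each
execution path in a continuous way.

\section{The category of globular CW-complexes}\label{defs}

\subsection{Topological prerequisites}

As in \cite{model2}, we work in the cartesian closed category of weak
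Hausdorff $k$-spaces. Let $I=[0,1]$. Let $\D^n$ be the $n$-disk and
$\Sph^{n-1}$ its boundary, with $\Sph^{-1}=\varnothing$. A map is a
\textit{trivial fibration} if it has the right lifting property with
respect to $\Sph^{n-1}\subset\D^n$ for all $n\geq0$. Besides the
elementary topology of CW-complexes \cite[Appendix]{Hatcher}, we use
the following textbook facts \cite[Section~2.4 and Chapter~3]{Hovey}.
\begin{enumerate}
\item[(A)] The trivial fibrations are exactly the Serre fibrations
which are weak homotopy equivalences.
\item[(B)] The geometric realization $|-|$ of simplicial sets is left
adjoint to the singular functor $\Sing$, and it preserves finite
products. The counit $|\Sing T|\to T$ is a weak homotopy equivalence
for every space $T$. So is the realization of any simplicial map
having the right lifting property with respect to all
$\partial\Delta^n\subset\Delta^n$.
\end{enumerate}

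\subsection{Definition of a globular CW-complex}

For a compact space $Z$, let $\gtop(Z)$ be the quotient of
$\{0,1\}\sqcup(Z\times I)$ which identifies every $(z,0)$ with $0$ and
every $(z,1)$ with $1$.

\begin{defn}
A {\rm globular CW-complex} $X$ is a space presented as the colimit of
a sequence $X_{-1}\subset X_0\subset X_1\subset\cdots$ of the
following kind. The space $X_{-1}$ is discrete. It is also denoted by
$X^0$, and its points are the {\rm states}. For $n\geq0$, the space
$X_n$ is obtained from $X_{n-1}$ by attaching a set, possibly empty,
of copies of $\gtop(\D^n)$, the {\rm globular $n$-cells}. Each
attaching map $\gtop(\Sph^{n-1})\to X_{n-1}$ must send $0$ and $1$ to
states, and every path $t\mapsto(z,t)$ to an execution path of
$X_{n-1}$ in the following sense.

A globular $n$-cell $e$ has a characteristic map
$\Phi_e:\gtop(\D^n)\to X$. The paths $\Phi_e(z,-)$ are its
{\rm meridians}, and those with $z\notin\Sph^{n-1}$ are
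{\rm interior}. A path $\gamma:I\to X$ is an {\rm execution path} if
there are $0=t_0<\dots<t_k=1$ such that each restriction
$\gamma|_{[t_{i-1},t_i]}$ is an increasing homeomorphism
$[t_{i-1},t_i]\to I$ followed by an interior meridian.

The morphisms of $\glCW$ are the continuous maps which preserve states
and execution paths.
\end{defn}

The definition in \cite{model2} also records a well-ordering of the
cells, on which the morphisms do not depend.

The pair $(\gtop(\D^n),\gtop(\Sph^{n-1}))$ is homeomorphic to
$(\D^{n+1},\Sph^n)$, so $X$ is an ordinary CW-complex with set of
vertices $X^0$. Every meridian is an execution path. Execution paths
are stable under concatenation and under composition with increasing
homeomorphisms of $I$. Hence a continuous map which preserves states
is a morphism as soon as it sends meridians to execution paths.
Finally, an execution path is not constant on any interval of positive
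length.

\section{S-homotopy in $\glCW$}\label{shom}

\begin{defn}
Two morphisms $f_0,f_1:X\to Y$ are {\rm S-homotopic}, written
$f_0\sim f_1$, if they are joined by a homotopy $(f_u)_{u\in I}$ in
which each $f_u$ is a morphism. Let $\Hc$ be the quotient of $\glCW$
by this congruence. The {\rm S-homotopy equivalences} are the
morphisms which become invertible in $\Hc$.
\end{defn}

An S-homotopy is constant on states, because $Y^0$ is discrete. The
cylinder in the next proof is that of \cite{diCW,model2}.

\begin{prop}\label{cylinder}
The category $\Hc$ is the localization $\glCW[\mathcal{SH}^{-1}]$.
\end{prop}

\begin{proof}
We must show that a functor $F$ which inverts $\mathcal{SH}$
identifies S-homotopic morphisms. Let $I\boxtimes X$ be obtained from
$I\times X$ by collapsing each segment $I\times\{\alpha\}$,
$\alpha\in X^0$, to a point. Write $u\boxtimes x$ for the class of
$(u,x)$. This space is a globular CW-complex. Each globular $n$-cell
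$e$ of $X$ gives two $n$-cells, at $u=0$ and $u=1$, and one
$(n+1)$-cell indexed by $I\times\D^n\cong\D^{n+1}$. Their meridians
are the paths $u\boxtimes\Phi_e(z,-)$, and the boundary meridians are
execution paths through cells of lower dimension, as required.

An S-homotopy is then a morphism $I\boxtimes X\to Y$. The two end
inclusions $i_0,i_1:X\to I\boxtimes X$ are sections of the projection
$q:I\boxtimes X\to X$. The maps $u\boxtimes x\mapsto vu\boxtimes x$,
for $v\in I$, show that $i_0q\sim\Id$. So $q\in\mathcal{SH}$, and
$F(i_0)=F(q)^{-1}=F(i_1)$.
\end{proof}

\section{Normal parametrization of execution paths}\label{normal}

\begin{nota}
Let $\G$ be the topological group of increasing homeomorphisms of $I$,
with the uniform topology. Let $\Pt X$ be the space of execution paths
of $X$, with the $k$-ification of the compact-open topology. The group
$\G$ acts continuously on it by composition. Let
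\[p:\Pt X\longrightarrow\P X:=\Pt X/\G\]
be the quotient map.
\end{nota}

\begin{lem}\label{metric}
Every CW-complex $X$ has a continuous metric
$d:X\times X\to[0,1]$.
\end{lem}

The metric is not required to define the topology of $X$.

\begin{proof}
Let $V$ be the direct sum of the spaces $\R\times\R^{\dim a}$ over all
cells $a$, with the $\ell^1$-norm. We define a continuous map
$j:X\to V$ by induction on the skeleta. A vertex is sent to $1$ in its
own summand. On a cell $a$ with characteristic map
$\theta:\D^m\to X$, $m\geq1$, put
\[
j\theta(ru)=r\,j\theta(u)+(1-r)(1,ru)_a
\qquad(r\in I,\ u\in\Sph^{m-1}),
\]
where the subscript indicates the summand. If $x$ lies in the open
cell $a$, then $a$ is the unique cell of maximal dimension at which
$j(x)$ has a nonzero component, and that component determines $x$. So
$j$ is injective. Take $d(x,y)=\min(1,\|j(x)-j(y)\|)$.
\end{proof}

From now on, distances and diameters in a globular CW-complex refer to
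such a metric.

\begin{lem}[after Morse \cite{Morse}]\label{morse}
There is a continuous map $c:\Pt X\to\G$ such that
$c(\gamma\phi)=c(\gamma)\phi$ for all $\gamma\in\Pt X$ and
$\phi\in\G$.
\end{lem}

\begin{proof}
For $k\geq1$ and $t\in I$, put
\[
\mu_k(\gamma,t)=\max_{0\leq t_0\leq\dots\leq t_k\leq t}\;
\min_{1\leq i\leq k}d\bigl(\gamma(t_{i-1}),\gamma(t_i)\bigr),
\qquad
\mu=\sum_{k\geq1}2^{-k}\mu_k .
\]
Writing $t_i=tu_i$ exhibits $\mu_k$ as the maximum of a continuous
function over a fixed compact simplex. So each $\mu_k$ is continuous
on $\Pt X\times I$, and so is $\mu$ since $0\leq\mu_k\leq1$. Moreover
$\mu_k(\gamma,-)$ is non-decreasing, $\mu_k(\gamma,0)=0$, and
$\mu_k(\gamma\phi,t)=\mu_k(\gamma,\phi(t))$.

We claim that $\mu(\gamma,-)$ is strictly increasing. Let $s<t$, and
choose two points of $\gamma([s,t])$ at distance $2\delta>0$. Any
point of $X$ is at distance at least $\delta$ from one of them. Adding
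one term to a sequence which realizes $\mu_k(\gamma,s)$ therefore
gives
\[\mu_{k+1}(\gamma,t)\geq\min(\mu_k(\gamma,s),\delta).\]
Suppose that $\mu(\gamma,s)=\mu(\gamma,t)$. Then
$\mu_k(\gamma,s)=\mu_k(\gamma,t)$ for all $k$. Since
$\mu_1(\gamma,t)\geq\delta$, induction gives
$\mu_k(\gamma,t)\geq\delta$ for all $k$. But some $t_i-t_{i-1}$ is
always at most $1/k$, so $\mu_k(\gamma,t)$ tends to $0$ by uniform
continuity of $\gamma$. This contradiction proves the claim.

Take $c(\gamma)(t)=\mu(\gamma,t)/\mu(\gamma,1)$.
\end{proof}

\begin{thm}\label{split}
The space $\P X$ is a Hausdorff $k$-space, and
\[(p,c):\Pt X\longrightarrow\P X\times\G\]
is a homeomorphism. The map $p$ has a continuous section $\sigma$ and
is a trivial fibration.
\end{thm}

\begin{proof}
The continuous map $\gamma\mapsto\gamma\,c(\gamma)^{-1}$ is constant
on orbits. It induces a continuous section $\sigma$ of $p$, with
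$c(\sigma(x))=\Id$ for all $x$. The space $\P X$ is a $k$-space as a
quotient of $\Pt X$, and it is Hausdorff because $\sigma$ is
injective. The inverse of $(p,c)$ is $(x,\phi)\mapsto\sigma(x)\phi$.
Finally, $\G$ is a nonempty convex set of functions, so every map
$\Sph^{n-1}\to\G$ extends to $\D^n$.
\end{proof}

\section{Conclusion}

The space $\P X$ is now known to be well behaved, and we can make it
the path space of a flow.

\part{The flow of a globular CW-complex}\label{flows}

\section{Introduction}

Section~\ref{flowdef} recalls the vocabulary of flows.
Section~\ref{functor} defines $\cat$ and shows that it preserves cell
attachments. Section~\ref{compare} compares the two notions of
S-homotopy.

\section{The category of flows}\label{flowdef}

\begin{defn}
A {\rm flow} $Y$ is given by a set $Y^0$ of states, spaces
$\P_{\alpha,\beta}Y$ for $\alpha,\beta\in Y^0$, and continuous
associative products
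$*:\P_{\alpha,\beta}Y\times\P_{\beta,\gamma}Y\to\P_{\alpha,\gamma}Y$.
The disjoint sum of the $\P_{\alpha,\beta}Y$ is denoted by $\P Y$. A
{\rm morphism} $f:Y\to Z$ is a map of states together with continuous
maps $\P_{\alpha,\beta}Y\to\P_{f(\alpha),f(\beta)}Z$ which preserve
products. It is a {\rm weak S-homotopy equivalence} if it is bijective
on states and all these maps are weak homotopy equivalences.
\end{defn}

For a space $T$, the flow $\glob(T)$ has two states $0$ and $1$, and
its only paths are $\P_{0,1}\glob(T)=T$. A morphism $\glob(T)\to Y$ is
thus a pair of states $\alpha,\beta$ and a map
$T\to\P_{\alpha,\beta}Y$.

\begin{defn}
A flow $A$ is {\rm strongly cofibrant} if it is the colimit of a
sequence $A_{-1}\to A_0\to\cdots$ in which $A_{-1}$ has no paths and
$A_{n-1}\to A_n$ is a pushout of a coproduct of copies of
$\glob(\Sph^{n-1})\to\glob(\D^n)$.
\end{defn}

\begin{defn}
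Let $Y^I$ be the flow with the same states as $Y$, in which
$\P_{\alpha,\beta}(Y^I)$ is the space of maps
$I\to\P_{\alpha,\beta}Y$, with the pointwise product. An
{\rm S-homotopy} is a morphism $A\to Y^I$. Equivalently, it is a
family of morphisms $g_u:A\to Y$, $u\in I$, which agree on states and
for which $(u,x)\mapsto g_u(x)$ is continuous on $I\times\P A$. We
then write $g_0\sim g_1$. The set of S-homotopy classes of morphisms
is denoted by $[A,Y]$.
\end{defn}

\section{The functor $\cat$}\label{functor}

Let $X$ be a globular CW-complex. Its flow $\cat(X)$ has set of states
$X^0$ and path space $\P X$, which is split into a disjoint sum by the
endpoints. The product $x*y$ is the class of the concatenation of
$\sigma(x)$ and $\sigma(y)$, and this formula shows that it is
continuous. Changing the representatives, or the bracketing of a
triple concatenation, only changes the result by an element of $\G$.
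So the product is independent of $\sigma$ and associative. For a
morphism $f$, put $\cat(f)(p(\gamma))=p(f\gamma)$. This defines the
functor $\cat:\glCW\to\Flow$.

\begin{nota}
For a globular $n$-cell $e$, let $D_e=\D^n$, and let
$\chi_e:D_e\to\P X$ be the continuous map $z\mapsto p(\Phi_e(z,-))$. A
{\rm word} is a nonempty sequence $w=(e_1,\dots,e_k)$ of globular
cells with $\Phi_{e_i}(1)=\Phi_{e_{i+1}}(0)$ for $i<k$. Put
$D_w=D_{e_1}\times\dots\times D_{e_k}$ and
\[
\chi_w:D_w\longrightarrow\P X,\qquad
\chi_w(z_1,\dots,z_k)=\chi_{e_1}(z_1)*\dots*\chi_{e_k}(z_k).
\]
\end{nota}

\begin{lem}\label{words}
\mbox{}
\begin{enumerate}
\item Each element of $\P X$ is equal to $\chi_w(z)$ for a unique word
$w$ and a unique interior point $z$ of $D_w$.
\item The space $\P X$ has the final topology for the maps $\chi_w$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Existence is the definition of an execution path. An interior
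meridian $\Phi_e(z,-)$ meets $X^0$ only at its two ends, and any of
its other points determines $e$ and $z$. So the subdivision of an
execution path $\gamma$ is $\gamma^{-1}(X^0)$, and the successive
pairs $(e,z)$ are determined by $\gamma$. They do not change under the
action of $\G$. This gives uniqueness.

(2) Let $K\subset\P X$ be compact and nonempty. The map
$(x,t)\mapsto\sigma(x)(t)$ is continuous on $K\times I$. Its image is
compact, so the set $E$ of globular cells whose interior it meets is
finite. For $e\in E$, the diameter of $\Phi_e(z,-)$ is a positive
continuous function of $z\in D_e$. All these diameters therefore have
a common lower bound $\delta>0$. By compactness of $K\times I\times I$,
there is $\eta>0$ such that
\[
d\bigl(\sigma(x)(t),\sigma(x)(t')\bigr)\leq\delta/2
\qquad\text{whenever } x\in K \text{ and } |t-t'|\leq\eta .
\]
So $\sigma(x)$ takes a time greater than $\eta$ to traverse each of
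its meridians. The word of any $x\in K$ thus has at most $1/\eta$
letters, all in $E$. Consequently $K$ is covered by finitely many of
the sets $\chi_w(D_w)$.

Now let $C\subset\P X$ be such that every $\chi_w^{-1}(C)$ is closed.
Then $C\cap K$ is the intersection of $K$ with a finite union of
compact sets $\chi_w(\chi_w^{-1}(C))$, so it is closed. As $\P X$ is a
Hausdorff $k$-space, $C$ is closed.
\end{proof}

\begin{thm}\label{cells}
For every $n\geq0$, the maps $\chi_e$ of the globular $n$-cells of $X$
give a pushout of flows
\[
\xymatrix{
\bigsqcup_e\glob(\Sph^{n-1})\ar[r]\ar[d] & \cat(X_{n-1})\ar[d]\\
\bigsqcup_e\glob(\D^n)\ar[r] & \cat(X_n).}
\]
Moreover $\cat(X)=\varinjlim\cat(X_n)$. In particular, $\cat(X)$ is
strongly cofibrant.
\end{thm}

\begin{proof}
Take a morphism $g:\cat(X_{n-1})\to Y$ and, for each $n$-cell $e$ from
$\alpha$ to $\beta$, a map $g_e:D_e\to\P_{g(\alpha),g(\beta)}Y$ which
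agrees with $g\chi_e$ on $\Sph^{n-1}$. For the cells of lower
dimension, put $g_e=g\chi_e$. By Lemma~\ref{words}(1), there is a
unique product-preserving set map $\bar g:\P X_n\to\P Y$ such that
$\bar g\chi_e=g_e$ on the interior of every $D_e$. It extends $g$, by
the same statement for $X_{n-1}$. Hence $\bar g\chi_e=g_e$ on the
boundary of $D_e$ as well. It follows that
\[\bar g\chi_w(z_1,\dots,z_k)=g_{e_1}(z_1)*\dots*g_{e_k}(z_k)\]
on all of $D_w$, and $\bar g$ is continuous by Lemma~\ref{words}(2).
This is the universal property of the pushout.

The set $\P X$ is the increasing union of the $\P X_n$, and each
$\chi_w$ factors continuously through some $\P X_n$. So
Lemma~\ref{words}(2) also gives the universal property of the colimit.
\end{proof}

In \cite[Section~III.3]{model2}, the flow $\cat(X)$ is defined by
these pushouts, taken one cell at a time. The map $p$ there sends
meridians to the corresponding points of the cells, is
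$\G$-invariant, and turns concatenations into products. The morphism
$\cat(f)$ is defined on cells by $z\mapsto p(f\Phi_e(z,-))$. By
Theorem~\ref{cells} and induction on $n$, that functor is therefore
naturally isomorphic to ours.

\section{Comparison of S-homotopy in $\glCW$ and in $\Flow$}
\label{compare}

\begin{thm}\label{ff}
For all globular CW-complexes $X$ and $Y$, the functor $\cat$ induces
a bijection $\Hc(X,Y)\cong[\cat(X),\cat(Y)]$.
\end{thm}

\begin{proof}
If $(f_u)$ is an S-homotopy, then
$\cat(f_u)(x)=p(f_u\circ\sigma(x))$ is continuous in $(u,x)$. So the
map is well defined. Its surjectivity and its injectivity are the
cases $k=0$ and $k=1$ of the following claim.

\textit{Let $g_u:\cat(X)\to\cat(Y)$, $u\in\D^k$, be a continuous
family of morphisms which agree on states. Then every continuous
family of morphisms $f_u:X\to Y$, $u\in\Sph^{k-1}$, with
$\cat(f_u)=g_u$ extends to such a family over $\D^k$.}

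On states, put $f_u=g_u$. Assume that the extension is constructed on
$\D^k\times X_{n-1}$, and let $e$ be a globular $n$-cell. The
execution path $f_u\Phi_e(z,-)$ is already defined when
$u\in\Sph^{k-1}$ or $z\in\Sph^{n-1}$. This gives a commutative square
\[
\xymatrix@C=7em{
\partial(\D^k\times\D^n)\ar[r]^-{f_u\Phi_e(z,-)}\ar[d] & \Pt Y\ar[d]^-{p}\\
\D^k\times\D^n\ar[r]_-{g_u\chi_e(z)}\ar@{-->}[ru]^-{L_e} & \P Y,}
\]
which has a lift $L_e$ by Theorem~\ref{split}. All the paths
$L_e(u,z)$ have the same endpoints, namely the images of $\Phi_e(0)$
and $\Phi_e(1)$. So the formula
\[f_u(\Phi_e(z,t))=L_e(u,z)(t)\]
extends the family to $\D^k\times X_n$. Each $f_u$ sends meridians to
execution paths, so it is a morphism. It satisfies $\cat(f_u)=g_u$ on
the classes of meridians, hence on their products. Continuity on
$\D^k\times X_n$, and finally on $\D^k\times X$, holds because
$\D^k\times-$ preserves colimits.
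\end{proof}

\section{Conclusion}

Up to S-homotopy, $\cat$ is full and faithful. It remains to describe
its image and to invert the weak S-homotopy equivalences.

\part{Flows up to weak S-homotopy}\label{weak}

\section{Introduction}

Sections~\ref{whiteheadsec} and~\ref{replacement} establish the
analogues for flows of Whitehead's theorem and of CW-approximation.
The methods are classical: mapping path spaces as in \cite{Brown}, and
free simplicial resolutions as in \cite{Quillen}. The main theorem
follows in Section~\ref{final}.

\section{Whitehead's theorem for flows}\label{whiteheadsec}

\begin{prop}\label{whitehead}
Let $A$ be a strongly cofibrant flow and $f:Y\to Z$ a weak S-homotopy
equivalence. Then $f$ induces a bijection $[A,Y]\cong[A,Z]$.
\end{prop}

\begin{proof}
Identify $Y^0$ with $Z^0$. Let $N$ be the flow with these states whose
paths are the pairs $(y,\omega)\in\P Y\times\P(Z^I)$ with
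$\omega(0)=f(y)$, multiplied componentwise. Let $r:N\to Z$ send
$(y,\omega)$ to $\omega(1)$. On each path space, $r$ is the usual
replacement of $f$ by a fibration, so it is a trivial fibration by
(A). Any morphism $g:A\to Z$ therefore lifts to $N$, first on states
and then over the cells in order of dimension. Such a lift is a
morphism $g':A\to Y$ together with an S-homotopy $fg'\sim g$. This
proves surjectivity.

Let $W=N\times_ZY$. Its paths are the triples $(y_0,\omega,y_1)$ with
$\omega(i)=f(y_i)$ for $i=0,1$. The projection to $y_1$ is a pullback
of $r$, hence a trivial fibration on path spaces. So its section
$\iota:Y\to W$, given by $y_0=y_1=y$ and $\omega$ constant, is a weak
S-homotopy equivalence. An S-homotopy $fg_0\sim fg_1$ defines a
morphism $A\to W$. By surjectivity applied to $\iota$, this morphism
is S-homotopic to some $\iota g$. The two projections $W\to Y$ then
give $g_0\sim g\sim g_1$.
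\end{proof}

\section{Approximating a flow by a globular CW-complex}
\label{replacement}

\begin{prop}\label{resolution}
For every flow $Y$, there is a weak S-homotopy equivalence $A\to Y$
with $A$ strongly cofibrant.
\end{prop}

\begin{proof}
The categories without identities with set of objects $Y^0$, and the
functors fixing the objects, form a category of many-sorted algebras,
which is cocomplete. Call its simplicial objects \textit{simplicial
flows}. Such an object $F$ is a family of simplicial sets
$F_{\alpha,\beta}$ with associative products. An example is
$SY=(\Sing\P_{\alpha,\beta}Y)$. Colimits of simplicial flows are
computed degree by degree.

The functor $F\mapsto F_{\alpha,\beta}$ has a left adjoint $T$: in
degree $m$, the object $TK$ is freely generated by the set $K_m$ of
arrows from $\alpha$ to $\beta$. To \textit{attach an $n$-simplex}
along $\partial\Delta^n\to F_{\alpha,\beta}$ is to take the pushout of
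$T\partial\Delta^n\to T\Delta^n$. This changes nothing in degrees less
than $n$, because $\partial\Delta^n$ and $\Delta^n$ coincide in those
degrees.

Let $F^{-1}$ be the simplicial flow without arrows. Given
$F^{n-1}\to SY$, obtain $F^n\to SY$ by attaching one $n$-simplex for
every pair $(\alpha,\beta)$ and every commutative square
\[
\xymatrix{
\partial\Delta^n\ar[r]\ar[d] & F^{n-1}_{\alpha,\beta}\ar[d]\\
\Delta^n\ar[r] & \Sing\P_{\alpha,\beta}Y.}
\]
Let $F=\varinjlim F^n$. The map $F^{n-1}\to F$ is bijective in degrees
less than $n$, and $\partial\Delta^n$ is generated by simplices of
those degrees. So every map $\partial\Delta^n\to F_{\alpha,\beta}$
factors through $F^{n-1}_{\alpha,\beta}$. By construction,
$F_{\alpha,\beta}\to\Sing\P_{\alpha,\beta}Y$ then has the right
lifting property with respect to every
$\partial\Delta^n\subset\Delta^n$. By (B), the spaces
$|F_{\alpha,\beta}|$ form a flow $|F|$, and $|F|\to Y$ is a weak
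S-homotopy equivalence.

Again by (B), for any simplicial flow $F'$ and any flow $Z$, a
morphism $|F'|\to Z$ amounts to a map $h:Y^0\to Z^0$ and a morphism of
simplicial flows $F'\to(\Sing\P_{h(\alpha),h(\beta)}Z)$. Comparing
universal properties, we see that $|F^{n-1}|\to|F^n|$ is a pushout of
a coproduct of copies of
$\glob(|\partial\Delta^n|)\to\glob(|\Delta^n|)$, and that
$|F|=\varinjlim|F^n|$. So $A=|F|$ is strongly cofibrant.
\end{proof}

The next argument is the one used in \cite[Theorem~V.4.1]{model2}.

\begin{prop}\label{realize}
Every strongly cofibrant flow $A$ is isomorphic to $\cat(X)$ for some
globular CW-complex $X$.
\end{prop}

\begin{proof}
Put $X_{-1}=A^0$, and assume that $A_{n-1}$ is identified with
$\cat(X_{n-1})$. An $n$-cell of $A$ is attached along a map
$a:\Sph^{n-1}\to\P_{\alpha,\beta}\cat(X_{n-1})$. For each such cell,
attach a globular $n$-cell to $X_{n-1}$, from $\alpha$ to $\beta$,
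along $(z,t)\mapsto\sigma(a(z))(t)$. Call the result $X_n$. Since
$p\sigma a=a$, Theorem~\ref{cells} extends the identification to
$A_n\cong\cat(X_n)$, and then to the colimits.
\end{proof}

\section{The equivalence of categories}\label{final}

\begin{thm}\label{main}
The functor $\cat$ induces an equivalence of categories
$\glCW[\mathcal{SH}^{-1}]\to\Flow[\mathcal{S}^{-1}]$. In particular,
$\Flow[\mathcal{S}^{-1}]$ is locally small.
\end{thm}

\begin{proof}
Until the end of the proof, $\Flow[\mathcal{S}^{-1}]$ is the category
of zigzags, whose morphisms might form proper classes. S-homotopic
morphisms of flows are equal in it, because the two evaluations
$Y^I\to Y$ are retractions of the weak S-homotopy equivalence
$Y\to Y^I$ given by constant maps. So $\cat$ induces a functor
$C:\Hc\to\Flow[\mathcal{S}^{-1}]$, where
$\Hc=\glCW[\mathcal{SH}^{-1}]$ by Proposition~\ref{cylinder}.

For each flow $Y$, Propositions~\ref{resolution} and~\ref{realize}
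provide a globular CW-complex $QY$ and a weak S-homotopy equivalence
$\varepsilon_Y:\cat(QY)\to Y$. By Theorem~\ref{ff},
Theorem~\ref{cells} and Proposition~\ref{whitehead}, the map
\begin{equation}\label{rep}\tag{$*$}
\Hc(X,QY)\longrightarrow[\cat(X),Y],\qquad
h\longmapsto\varepsilon_Y\circ\cat(h)
\end{equation}
is bijective for every globular CW-complex $X$. For $f:Y\to Z$, let
$Qf$ be the unique morphism of $\Hc$ with
$\varepsilon_Z\circ\cat(Qf)\sim f\circ\varepsilon_Y$. This makes $Q$ a
functor $\Flow\to\Hc$, and \eqref{rep} is natural in $X$ and $Y$. If
$f\in\mathcal{S}$, then $Qf$ is invertible by
Proposition~\ref{whitehead} and Yoneda's lemma. So $Q$ factors through
$\Flow[\mathcal{S}^{-1}]$, and $\varepsilon$ becomes a natural
isomorphism $CQ\cong\Id$.

Finally, \eqref{rep} and Theorem~\ref{ff} give bijections
\[\Hc(X,QCX')\cong[\cat(X),\cat(X')]\cong\Hc(X,X'),\]
natural in $X$ and $X'$. By Yoneda's lemma, $QC\cong\Id$. So $C$ is an
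equivalence. Since $\Hc$ is locally small, so is
$\Flow[\mathcal{S}^{-1}]$.
\end{proof}

\section{Conclusion}

The point-set content of the comparison lies in Lemma~\ref{morse} and
Lemma~\ref{words}. Given these, Theorem~\ref{main} follows from the
usual cell-by-cell arguments of homotopy theory.

\end{document}
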